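\documentclass[12pt]{amsart}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amsfonts,amssymb,amsthm}
\usepackage[margin=1in]{geometry}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{fact}[theorem]{Fact}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{question}[theorem]{Question}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\BPi}{\mathbf{\Pi}}
\newcommand{\BSigma}{\mathbf{\Sigma}}
\newcommand{\var}{\operatorname{var}}

\begin{document}

\title[Classification by Banach spaces]{Banach spaces classify all countable Borel equivalence relations, but not all tsi orbit equivalence relations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Allison proved that treeable countable Borel equivalence relations (CBERs) are classifiable by $\ell_1$, and by work of Frisch--Shinko and of Wang, treeability is not needed. We show that $\ell_1$ can be replaced by \emph{any} infinite-dimensional separable Banach space, and by no finite-dimensional one.

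Allison also asked whether abelian Polish groups classify everything that tsi Polish groups do. We answer this in the negative, using groups with an abelian subgroup of index two. One counterexample is $\BSigma^0_2$. A second is $D(\BPi^0_3)$ and is induced by a non-Archimedean nilpotent group. Both complexities are the least possible for their classes of groups.
\end{abstract}

\maketitle

\section{Introduction}

A Polish group $G$ \textbf{classifies} an equivalence relation $E$, and $E$ is \textbf{classifiable by $G$}, if $E$ is Borel reducible to the orbit equivalence relation $E^G_X$ of some Polish $G$-space $X$. A \textbf{CBER} is a Borel equivalence relation with countable classes. We write $E_\infty$ for the universal CBER and $E_\infty^\omega$ for its countable power.

Countable abelian groups classify only hyperfinite CBERs, by Gao--Jackson \cite{GJ}, and the same holds for locally compact abelian groups, by Cotton \cite{Cotton}. Hjorth asked whether it holds for all abelian Polish groups. Allison \cite{Allison} refuted this by showing that $\ell_1$ classifies every treeable CBER. Frisch and Shinko then announced that every CBER is classifiable by an abelian Polish group (see the account in \cite{Wang}). Recently Wang \cite{Wang} proved that $E_\infty^\omega$ is Borel reducible to the coset relation $\R^\omega/c_0$, and that $E_\infty$ is not reducible to $\R^\omega/\ell_p$ for any $1\le p<\infty$.

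It follows from these results that a separable Banach space containing $\ell_1$ or $c_0$ classifies every CBER. Our first theorem settles the matter for all separable Banach spaces.

\begin{theorem}\label{thm:banach}
The following are equivalent for a separable Banach space $B$, viewed as an additive group.
\begin{enumerate}
\item $B$ is infinite-dimensional.
\item $B$ classifies $E_\infty^\omega$.
\item $B$ classifies every CBER.
\item $B$ classifies some CBER which is not hyperfinite.
\end{enumerate}
\end{theorem}

Recall that a Polish group is \textbf{tsi} if it has a compatible two-sided invariant metric. Countable groups and abelian groups are tsi. So the natural common generalization of the results above would be a positive answer to the following.

\begin{question}[Allison, {\cite[Section 5]{Allison}}]\label{q:tsi}
Is every equivalence relation that is classifiable by a tsi Polish group also classifiable by an abelian Polish group?
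\end{question}

The obstruction of Allison--Panagiotopoulos \cite{AP} rules out all tsi groups at once, so it cannot separate the two classes. We find an obstruction which does, and it applies even to groups that are very close to abelian. The \textbf{quadratic variation} of $z\in\R^\omega$ is
\[
\var(z)=\sup_{n_0<\dots<n_k}\Big(\sum_{i<k}|z(n_{i+1})-z(n_i)|^2\Big)^{1/2}.
\]
A set is $D(\BPi^0_3)$ if it is the difference of two $\BPi^0_3$ sets.

\begin{theorem}\label{thm:tsi}
The answer to Question \ref{q:tsi} is no. Neither of the following relations is classifiable by an abelian Polish group, and each is induced by a continuous action of a tsi Polish group with an open abelian subgroup of index two.
\begin{enumerate}
\item The $\BSigma^0_2$ equivalence relation on $\R^\omega$ in which $x$ and $y$ are related if and only if $\var(x-y)<\infty$ or $\var(x+y)<\infty$.
\item A $D(\BPi^0_3)$ equivalence relation, defined in Section \ref{sec:nonarch}, for which the acting group is also non-Archimedean and nilpotent of class two.
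\end{enumerate}
\end{theorem}

For non-Archimedean groups, $D(\BPi^0_3)$ is the potential complexity class that comes immediately after $\BPi^0_3$ \cite{HKL98}. Together with known results, the two theorems therefore locate the exact complexity at which classification by abelian groups first fails.

\begin{corollary}\label{cor:sharp}
\begin{enumerate}
\item Among orbit equivalence relations of tsi Polish groups, every potentially $\BPi^0_2$ one is classifiable by an abelian Polish group, but some $\BSigma^0_2$ one is not.
\item Among orbit equivalence relations of non-Archimedean tsi Polish groups, every potentially $\BPi^0_3$ one is classifiable by every infinite-dimensional separable Banach space, but some $D(\BPi^0_3)$ one is classifiable by no abelian Polish group.
\end{enumerate}
\end{corollary}

Section \ref{sec:countable} contains the proof of Theorem \ref{thm:banach}, and Section \ref{sec:tsi} those of Theorem \ref{thm:tsi} and Corollary \ref{cor:sharp}. In Section \ref{sec:final} we show that Banach spaces do differ in strength beyond $E_\infty^\omega$, and we list some questions.

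\section{Preliminaries}

Our references for descriptive set theory are \cite{Kechris} and \cite{BK}. Banach spaces are real. Abelian groups are written additively. Any compatible invariant metric on an abelian Polish group is complete, and given such a metric we write $|a|$ for the distance from $a$ to $0$.

A Polish group $G$ \textbf{involves} a Polish group $H$ if $H$ is a continuous homomorphic image of a closed subgroup of $G$.

\begin{fact}[Mackey, Hjorth; see {\cite[Theorem 2.3.5]{BK}}]\label{fact:mh}
If $G$ involves $H$, then $G$ classifies every equivalence relation that $H$ classifies.
\end{fact}

\begin{fact}[{\cite[Proposition 4.6]{KST}}]\label{fact:kst}
A Borel graph of bounded degree on a Polish space has a Borel proper coloring with finitely many colors.
\end{fact}

We realize $E_\infty$ as the orbit equivalence relation of the shift action of the free group $F_2$ on $2^{F_2}$. Every CBER is Borel reducible to it, and it is not hyperfinite \cite{DJK}.

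\subsection{Euclidean blocks in Banach spaces}

Dvoretzky's theorem \cite{Dvoretzky} implies that an infinite-dimensional Banach space has, for every $n$, a subspace at Banach--Mazur distance less than $2$ from $\ell_2^n$. We need the following standard consequence.

\begin{lemma}\label{lem:blocks}
Let $B$ be an infinite-dimensional Banach space and $(Q_i)_{i\in I}$ a countably infinite family of nonempty finite sets. There are vectors $e_{i,s}\in B$, for $i\in I$ and $s\in Q_i$, with the following properties. Here $B_i$ is the span of $\{e_{i,s}\mid s\in Q_i\}$ and $B'$ is the closed span of all the $B_i$.
\begin{enumerate}
\item $(\sum_s\lambda_s^2)^{1/2}\le\|\sum_s\lambda_se_{i,s}\|\le 2(\sum_s\lambda_s^2)^{1/2}$ for all $i$ and all reals $(\lambda_s)_{s\in Q_i}$.
\item There are linear projections $\pi_i:B'\to B_i$ of norm at most $4$ which vanish on $B_{i'}$ for $i'\ne i$.
\item For $u\in B'$ and $\epsilon>0$, we have $\|\pi_iu\|<\epsilon$ for all but finitely many $i$.
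\end{enumerate}
\end{lemma}

\begin{proof}
We use Mazur's construction of basic sequences. Assume $I=\omega$ and fix $\epsilon_i>0$ with $\prod_i(1+\epsilon_i)\le2$. Given $B_0,\dots,B_{i-1}$, choose finitely many norm-one functionals which norm their sum up to a factor $1+\epsilon_i$. The common kernel of these functionals is infinite-dimensional, so by Dvoretzky's theorem it contains vectors $e_{i,s}$ satisfying (1). Then $\|u\|\le(1+\epsilon_i)\|u+v\|$ for $u\in B_0+\dots+B_{i-1}$ and $v\in B_i$.

It follows that $\|\sum_{i<m}u_i\|\le2\|\sum_{i<n}u_i\|$ whenever $m\le n$ and $u_i\in B_i$. So the partial sum projections extend to $B'$ with norm at most $2$, and their successive differences give (2). Statement (3) holds on the dense subspace $\sum_iB_i$, and hence on $B'$ by (2).
\end{proof}

\section{Countable Borel equivalence relations}\label{sec:countable}

We find two subgroups $H^-\subseteq H^+$ of a Polish group $Z$ such that $E_\infty$ reduces to the coset relation of every group lying between them. We then show that the gap between $H^-$ and $H^+$ is wide enough to accommodate any infinite-dimensional Banach space.

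\subsection{A reduction with a gap}

Let $X=2^{F_2}$, and let $\rho$ be the path metric of the graph on $X$ given by the two generators. Thus $\rho(x,y)<\infty$ if and only if $x\mathrel{E_\infty}y$. For each $r$, the graph $\{(x,y)\mid 0<\rho(x,y)\le r\}$ is Borel and has bounded degree. Applying Fact \ref{fact:kst} and taking common refinements, we obtain finite Borel partitions $\cP_n$ of $X$ such that:
\begin{itemize}
\item $\cP_{n+1}$ refines $\cP_n$, and any two distinct points are separated by some $\cP_n$;
\item distinct points in one cell of $\cP_n$ are at $\rho$-distance greater than $2\cdot4^{n+1}$.
\end{itemize}
Let $Z_n$ be the discrete group $\Z^{\cP_n}$, with the supremum norm $\|\cdot\|_\infty$, and let $Z=\prod_nZ_n$. Put
\[
H^-=\{v\in Z\mid \sup_n\|v_n\|_\infty<\infty\},\qquad
H^+=\{v\in Z\mid 4^{-n}\|v_n\|_\infty\to0\}.
\]
Define a Borel map $\Phi:X\to Z$ by
\[
\Phi(x)_n(P)=\min\{4^n,\rho(x,P)\}\qquad(P\in\cP_n).
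\]

The next lemma is a form of Wang's theorem that $E_\infty\le_B\R^\omega/c_0$ \cite{Wang}. We give a proof because we need the gap.

\begin{lemma}\label{lem:gap}
If $x\mathrel{E_\infty}y$, then $\Phi(x)-\Phi(y)\in H^-$. If $\Phi(x)-\Phi(y)\in H^+$, then $x\mathrel{E_\infty}y$.
\end{lemma}

\begin{proof}
The triangle inequality gives $\|\Phi(x)_n-\Phi(y)_n\|_\infty\le\rho(x,y)$, which proves the first statement.

For the second, fix $m$ such that $\|\Phi(x)_n-\Phi(y)_n\|_\infty<4^n$ for all $n\ge m$. Let $P_n$ be the cell of $\cP_n$ containing $x$. Since $\Phi(x)_n(P_n)=0$, for each $n\ge m$ there is $z_n\in P_n$ with $\rho(y,z_n)<4^n$. The points $z_n$ and $z_{n+1}$ both lie in $P_n$ and are at distance less than $4^n+4^{n+1}$, so they are equal. Hence $z_m\in\bigcap_{n\ge m}P_n=\{x\}$, and $\rho(x,y)<\infty$.
\end{proof}

\subsection{Closed subgroups of Banach spaces}

We now attach labels from $Z^\omega$ to the generators of a lattice in $B$. The key point is that $\sum_s|k_s|\le\sum_sk_s^2$ for \emph{integers} $k_s$. Thus, on a Euclidean lattice, the norm controls the number of generators used, with a bound independent of the dimension.

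\begin{proposition}\label{prop:lattice}
Every infinite-dimensional Banach space $B$ has a separable closed subgroup $K$ and a continuous homomorphism $\theta:K\to Z^\omega$ such that
\[
(H^-)^\omega\subseteq\theta[K]\subseteq(H^+)^\omega.
\]
\end{proposition}

\begin{proof}
Let $Q_n=\{-1,0,1\}^{\cP_n}\subseteq Z_n$, and let $W=\bigoplus_nZ_n$ be the countable group of finitely supported elements of $Z$. Apply Lemma \ref{lem:blocks} to a family with two kinds of blocks:
\begin{itemize}
\item for each $(j,n)\in\omega\times\omega$, a block of vectors $e_{j,n,s}$, $s\in Q_n$, with projection $\pi_{j,n}$;
\item for each $(j,w)\in\omega\times W$, a block with one vector $e'_{j,w}$, with projection $\pi'_{j,w}$.
\end{itemize}
Let $K$ be the set of $u\in B'$ whose projections all have the form
\[
\pi_{j,n}u=2^{-n}\sum_{s\in Q_n}k_{j,n,s}(u)\,e_{j,n,s},\qquad
\pi'_{j,w}u=2^{-j}\,l_{j,w}(u)\,e'_{j,w}
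\]
with integer coefficients $k_{j,n,s}(u)$ and $l_{j,w}(u)$. This is a closed subgroup of the separable space $B'$. By parts (1) and (3) of Lemma \ref{lem:blocks}, for fixed $u$ and $j$ only finitely many $l_{j,w}(u)$ are nonzero. So we can define a homomorphism $\theta=(\theta_j)_j:K\to Z^\omega$ by
\[
\theta_j(u)_n=\sum_{s\in Q_n}k_{j,n,s}(u)\,s+\sum_{w\in W}l_{j,w}(u)\,w_n .
\]
If $\|u\|<2^{-j-n-2}$, then every projection of $u$ has norm less than $2^{-j-n}$. In that case all coefficients in this formula vanish, and $\theta_j(u)_n=0$. Hence $\theta$ is continuous.

To prove the second inclusion, fix $u\in K$ and $j$. The sum over $W$ is zero for all large $n$, and for those $n$,
\[
\|\theta_j(u)_n\|_\infty\le\sum_s|k_{j,n,s}(u)|\le\sum_sk_{j,n,s}(u)^2\le4^n\|\pi_{j,n}u\|^2 .
\]
Since $\|\pi_{j,n}u\|\to0$ as $n\to\infty$, we get $\theta_j(u)\in H^+$.

To prove the first, let $v^j\in H^-$ for $j\in\omega$. Choose positive integers $b_j$ with $\|v^j_n\|_\infty\le b_j$ for all $n$, and then $m_j$ with $b_j2^{-m_j}\le2^{-j}$. Let $w^j\in W$ agree with $v^j$ below $m_j$ and vanish from $m_j$ on. For $n\ge m_j$, write $v^j_n=s_1+\dots+s_{b_j}$ with each $s_i\in Q_n$, and put
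\[
u_{j,n}=2^{-n}(e_{j,n,s_1}+\dots+e_{j,n,s_{b_j}}).
\]
Then $\|u_{j,n}\|\le2b_j2^{-n}$. Therefore
\[
u=\sum_j\Big(2^{-j}e'_{j,w^j}+\sum_{n\ge m_j}u_{j,n}\Big)
\]
converges absolutely, since the norms of the terms with a given $j$ add up to at most $6\cdot2^{-j}$. The terms lie in distinct blocks, so $u\in K$ and $\theta_j(u)=v^j$ for all $j$.
\end{proof}

\subsection{The reduction}

\begin{proof}[Proof of Theorem \ref{thm:banach}]
Assume (1), and take $K$ and $\theta$ from Proposition \ref{prop:lattice}. The Polish group $K$ acts continuously on $Z^\omega$ by $u\cdot z=\theta(u)+z$. Consider the Borel map $(x_j)_j\mapsto(\Phi(x_j))_j$ from $X^\omega$ to $Z^\omega$.

If $x_j\mathrel{E_\infty}y_j$ for all $j$, then by Lemma \ref{lem:gap} the images of $(x_j)_j$ and $(y_j)_j$ differ by an element of $(H^-)^\omega$, so they lie in one $K$-orbit. Conversely, if the images lie in one $K$-orbit, then they differ by an element of $(H^+)^\omega$, so $x_j\mathrel{E_\infty}y_j$ for all $j$. Thus $K$ classifies $E_\infty^\omega$, and (2) follows from Fact \ref{fact:mh}.

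The implications from (2) to (3) and from (3) to (4) hold because $E_\infty$ is universal and not hyperfinite. Finally, a finite-dimensional $B$ is a locally compact abelian group. Its orbit equivalence relations are then Borel reducible to hyperfinite ones \cite{Cotton}, so every CBER that it classifies is hyperfinite \cite{DJK}. Thus (4) implies (1).
\end{proof}

\section{Actions of virtually abelian Polish groups}\label{sec:tsi}

The idea is as follows. Consider a product $g_0g_1g_2\cdots$ in which each factor moves a generic point very little, compared with the earlier factors. A homomorphism to an abelian action treats this product almost as a sum, with each factor contributing independently of the others. It therefore cannot detect that inserting a reflection changes the sign of all later translations.

\subsection{Homomorphisms to abelian actions}

In this subsection we fix a Polish group $G$, a countable subgroup $\Gamma\le G$, a nonempty Polish $G$-space $X$, an abelian Polish group $A$, and a Polish $A$-space $Y$. We also fix a Borel homomorphism $f:X\to Y$ from $E^G_X$ to $E^A_Y$.

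Given $x\in X$, let $S\le A$ be the stabilizer of $f(x)$. Because $A$ is abelian, $S$ fixes every point of $\overline{A\cdot f(x)}$. So the abelian Polish group $A/S$ acts continuously on this closed set, and there is a unique function $\varphi:\Gamma\to A/S$ with
\[
f(\gamma x)=\varphi(\gamma)\cdot f(x)\qquad(\gamma\in\Gamma).
\]
Note that $\varphi(1)=0$. We equip $A/S$ with a compatible invariant metric. The first lemma is a variant of Hjorth's orbit continuity lemma \cite[Lemma 3.17]{HjorthBook}.

\begin{lemma}\label{lem:generic}
There are a $\Gamma$-invariant $G_\delta$ set $C\subseteq X$, with $f\restriction C$ continuous, and a point $x\in C$ whose function $\varphi$ has the following properties.
\begin{enumerate}
\item $\varphi$ is continuous for the topology that $\Gamma$ inherits from $G$.
\item For all $\gamma\in\Gamma$ and $\epsilon>0$ there is an open $U\ni x$ such that
\[
|\varphi(\gamma\eta)-\varphi(\gamma)-\varphi(\eta)|<\epsilon\quad\text{whenever }\eta\in\Gamma\text{ and }\eta x\in U.
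\]
\end{enumerate}
\end{lemma}

\begin{proof}
By Jankov--von Neumann uniformization \cite[Theorem 18.1]{Kechris}, there is a $\sigma(\BSigma^1_1)$-measurable function $c:G\times X\to A$ with
\[
f(gz)=c(g,z)\cdot f(z)\qquad(g\in G,\ z\in X).
\]
We do not require $c$ to be a cocycle. The function $c$ and its sections $c(\gamma,\cdot)$ are Baire measurable. So there is a comeager $R\subseteq G\times X$ such that $c\restriction R$ is continuous. There is also a dense $G_\delta$ set $C\subseteq X$ on which $f$ and all $c(\gamma,\cdot)$, $\gamma\in\Gamma$, have continuous restrictions. Intersecting its translates, we may assume that $C$ is $\Gamma$-invariant.

The maps $(g,z)\mapsto(g,gz)$ and $(g,z)\mapsto(\gamma g,z)$ are homeomorphisms of $G\times X$. Hence comeagerly many pairs $(g,z)$ satisfy $gz\in C$ and $(\gamma g,z)\in R$ for all $\gamma\in\Gamma$. Fix such a pair and put $x=gz$. Then
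\[
\varphi(\gamma)=c(\gamma g,z)-c(g,z)+S,
\]
which proves (1). Also $f(\gamma\eta x)=c(\gamma,\eta x)\cdot f(\eta x)$, so
\[
\varphi(\gamma\eta)-\varphi(\eta)-\varphi(\gamma)=c(\gamma,\eta x)-c(\gamma,x)+S.
\]
Now (2) follows from the continuity of $c(\gamma,\cdot)$ on $C$.
\end{proof}

Fix such $C$, $x$ and $\varphi$, and a compatible complete metric $d$ on $C$. For a sequence $(g_i)$ in $\Gamma$ and a finite set $F=\{i_1<\dots<i_m\}$, write $g_F=g_{i_1}\cdots g_{i_m}$, with $g_\emptyset=1$. We identify $k$ with $\{0,\dots,k-1\}$.

For every finite sequence $g_0,\dots,g_{k-1}$ in $\Gamma$, choose an open neighborhood $U(g_0,\dots,g_{k-1})$ of $x$ such that
\begin{equation}\label{eq:fast}
d(g_F\eta x,g_Fx)<2^{-k}\quad\text{and}\quad|\varphi(g_F\eta)-\varphi(g_F)-\varphi(\eta)|<2^{-k}
\end{equation}
for all $F\subseteq k$ and all $\eta\in\Gamma$ with $\eta x\in U(g_0,\dots,g_{k-1})$. This is possible by Lemma \ref{lem:generic}(2), as there are only finitely many $F$. Call a sequence $(g_k)$ in $\Gamma$ \textbf{fast} if $g_kx\in U(g_0,\dots,g_{k-1})$ for every $k$.

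The next proposition is in the spirit of the passage to coordinatewise reductions used by Dougherty--Hjorth \cite{DH} for the $\ell_p$ coset relations. Here the target is an arbitrary abelian action, and the $g_k$ need not commute.

\begin{proposition}\label{prop:fast}
Let $(g_k)_{k\in\omega}$ be fast, and let $I,J\subseteq\omega$.
\begin{enumerate}
\item The limit $x_I=\lim_kg_{I\cap k}\,x$ exists and lies in $C$.
\item If the sequence $\sum_{i\in J\cap k}\varphi(g_i)-\sum_{i\in I\cap k}\varphi(g_i)$, $k\in\omega$, has a convergent subsequence, then $f(x_I)\mathrel{E^A_Y}f(x_J)$.
\item Suppose that $I\subseteq J$ and that there are $k_0<k_1<\cdots$ such that $g_{(J\setminus I)\cap[k_m,k_n)}\to1$ in $G$ as $m\to\infty$, uniformly in $n>m$. Then $f(x_I)\mathrel{E^A_Y}f(x_J)$.
\end{enumerate}
\end{proposition}

\begin{proof}
By the first inequality in \eqref{eq:fast}, the sequence in (1) is $d$-Cauchy.

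For finite $F$, let $\delta(F)=\varphi(g_F)-\sum_{i\in F}\varphi(g_i)$. Then $\delta(\emptyset)=0$, and by \eqref{eq:fast},
\[
|\delta(F\cup\{k\})-\delta(F)|<2^{-k}\qquad(F\subseteq k).
\]
Consequently $\delta(I\cap k)$ and $\delta(J\cap k)$ converge as $k\to\infty$, and
\begin{equation}\label{eq:tail}
|\delta(F)|\le2^{1-m}\qquad\text{for all finite }F\subseteq[m,\infty).
\end{equation}

Under the hypothesis of (2), it follows that $a_k=\varphi(g_{J\cap k})-\varphi(g_{I\cap k})$ has a subsequence converging to some $a\in A/S$. For every $k$ we have
\[
f(g_{J\cap k}\,x)=a_k\cdot f(g_{I\cap k}\,x),
\]
and these points lie in $A\cdot f(x)$. Pass to the limit along the subsequence, using the continuity of $f\restriction C$ and of the action of $A/S$ on $\overline{A\cdot f(x)}$. We obtain $f(x_J)=a\cdot f(x_I)$, which proves (2).

Under the hypothesis of (3), Lemma \ref{lem:generic}(1) and \eqref{eq:tail} show that
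\[
\sum_{i\in(J\setminus I)\cap[k_m,k_n)}\varphi(g_i)\longrightarrow0
\]
as $m\to\infty$, uniformly in $n>m$. So the sequence in (2) is Cauchy along $(k_n)$, and (2) applies.
\end{proof}

\subsection{Cosets up to sign}

Now let $X$ be an abelian Polish group, and let $M$ be a subgroup carrying a Polish group topology finer than the one inherited from $X$. The Polish group $G_M=M\rtimes\{\pm1\}$ acts continuously on $X$ by $(m,\varepsilon)\cdot z=m+\varepsilon z$. Its orbit equivalence relation is
\[
y\mathrel{E^\pm_M}z\iff y-z\in M\ \text{ or }\ y+z\in M.
\]
The subgroup $M$ is open, abelian and of index two in $G_M$. Moreover, $G_M$ is tsi. Indeed, take a compatible invariant metric $d_M\le1$ on $M$. Let the distance from $(m,\varepsilon)$ to $(m',\varepsilon')$ be $d_M(m,m')$ if $\varepsilon=\varepsilon'$, and $1$ otherwise. This metric is two-sided invariant.

\begin{lemma}\label{lem:signs}
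Let $M_0\le M$ be a countable subgroup which is dense in $X$, and let $X_0\subseteq X$ be a nonempty $G_M$-invariant $G_\delta$ set. Suppose that $E^\pm_M\restriction X_0$ is classifiable by an abelian Polish group. Then to each finite sequence $t_0,\dots,t_{j-1}$ in $M_0$ one can assign a neighborhood $V(t_0,\dots,t_{j-1})$ of $0$ in $X$ so that the following holds.

Suppose that $t_j\in M_0\cap V(t_0,\dots,t_{j-1})$ for all $j$, and that some subsequence of the partial sums of $\sum_jt_j$ converges in $M$. Then $w=\sum_j(-1)^jt_j$ converges in $X$, and there is $y\in X_0$ such that
\[
w\in M\quad\text{or}\quad 2y+w\in M.
\]
\end{lemma}

\begin{proof}
Apply the previous subsection to the Polish $G_M$-space $X_0$, the group $\Gamma=M_0\rtimes\{\pm1\}$, and a Borel reduction $f$ to an abelian action. We get a point $x\in X_0$ and its neighborhoods $U(\cdot)$ in $X_0$. Write $\tau_t=(t,1)$ for translation by $t$.

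To $t_0,t_1,\dots$ we associate the sequence
\[
g_{2j}=\tau_{t_j},\qquad g_{2j+1}=\sigma_j=(u_j,-1).
\]
Here $u_j\in M_0$ is chosen, depending only on $t_0,\dots,t_j$, so that $\sigma_jx=u_j-x\in U(g_0,\dots,g_{2j})$. This can be done because $M_0$ is dense and $X_0$ is invariant. Choose $V=V(t_0,\dots,t_{j-1})$ so that $(x+V)\cap X_0\subseteq U(g_0,\dots,g_{2j-1})$.

If $(t_j)$ is as in the statement, then $(g_k)$ is fast. Let $I$ be the set of odd numbers and let $J=\omega$. Since $\sigma_j\tau_t=\tau_{-t}\sigma_j$, we have
\[
g_{J\cap2n}\,x=\tau_{t_0}\sigma_0\,\tau_{t_1}\sigma_1\cdots\tau_{t_{n-1}}\sigma_{n-1}\,x
=\sum_{j<n}(-1)^jt_j+g_{I\cap2n}\,x .
\]
By Proposition \ref{prop:fast}(1), the series defining $w$ converges, and $x_J=x_I+w$.

On the other hand, $g_{(J\setminus I)\cap[2m,2n)}$ is translation by $\sum_{m\le j<n}t_j$, with no sign changes. Our assumption on the partial sums therefore gives the hypothesis of Proposition \ref{prop:fast}(3). So $f(x_I)$ and $f(x_J)$ lie in one orbit. As $f$ is a reduction, $x_I\mathrel{E^\pm_M}x_I+w$. Take $y=x_I$.
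\end{proof}

\subsection{Sequences of finite quadratic variation}

Let $X=\R^\omega$ and $M=\{z\mid\var(z)<\infty\}$, with the norm $\|z\|=|z(0)|+\var(z)$. This is James's space \cite{James} with the constant sequences adjoined. We recall why it is Polish.

The function $\|\cdot\|$ is lower semicontinuous on $X$ and dominates the supremum norm. So $M$ is a Banach space of bounded sequences, it is $\BSigma^0_2$ in $X$, and its inclusion in $X$ is continuous. For $z\in M$, the quadratic variation of $z\restriction[n,\infty)$ tends to $0$, since otherwise concatenating witnesses would give $\var(z)=\infty$. This variation is the distance from $z$ to the eventually constant sequence $i\mapsto z(\min\{i,n\})$. Hence $M$ is separable.

\begin{proof}[Proof of Theorem \ref{thm:tsi}(1)]
The relation in question is $E^\pm_M$, which is $\BSigma^0_2$. Suppose that it is classifiable by an abelian Polish group. Let $M_0$ be the group of eventually constant rational sequences, and let $X_0$ be the invariant $G_\delta$ set of sequences that are unbounded both above and below. Take the neighborhoods $V(\cdot)$ from Lemma \ref{lem:signs}.

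The indicator functions $1_{[n,\infty)}$ tend to $0$ in $X$. So we can recursively choose $0<n_0<n_1<\cdots$ such that
\[
t_j=\frac{(-1)^j}{j+1}\,1_{[n_j,\infty)}\in V(t_0,\dots,t_{j-1}).
\]
We claim that $\sum_jt_j$ converges in $M$. Let $z=\sum_{m\le j<n}t_j$, and note that $z(0)=0$. For $a<b$, the increment $z(b)-z(a)$ is the sum of $(-1)^j/(j+1)$ over the interval of those $j\in[m,n)$ with $a<n_j\le b$. If this interval is nonempty, the sum is at most its first term in absolute value. Disjoint intervals $(a,b]$ give disjoint intervals of indices $j$. Hence
\[
\|z\|^2\le\sum_{j\ge m}\frac1{(j+1)^2},
\]
and the claim follows.

However, $w=\sum_j\frac1{j+1}1_{[n_j,\infty)}$ is nonnegative and unbounded. So $w\notin M$. For every $y\in X_0$ the sequence $2y+w$ is unbounded above, so $2y+w\notin M$ as well. This contradicts Lemma \ref{lem:signs}.
\end{proof}

\subsection{A non-Archimedean example}\label{sec:nonarch}

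Let $X=(\Z/4\Z)^{\omega\times\omega}$, and write $z_n\in(\Z/4\Z)^\omega$ for the $n$th row of $z\in X$. Let $\Lambda$ be the countable group of finitely supported rows, and let $\Lambda_0\le\Lambda$ consist of those whose entries add up to $0$. Define
\[
M=\{z\in\Lambda^\omega\mid z_n\in\Lambda_0\text{ for all but finitely many }n\}.
\]
The subgroup $\Lambda_0^\omega$ has countable index in $M$. Give it the product of the discrete topologies and declare it open. Then $M$ is a non-Archimedean Polish group, and its inclusion in $X$ is continuous.

The group $G_M$ is also non-Archimedean. Since $4M=0$, the subgroup $2M$ is central in $G_M$, and $G_M/2M$ is abelian. So $G_M$ is nilpotent of class two. The relation of Theorem \ref{thm:tsi}(2) is the restriction of $E^\pm_M$ to the invariant $G_\delta$ set
\[
X_0=\{z\in X\mid 2z_0\notin\Lambda\}.
\]

\begin{proof}[Proof of Theorem \ref{thm:tsi}(2)]
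We first compute the complexity. We have $M=P\cap Q$, where $P=\Lambda^\omega$ is $\BPi^0_3$ and
\[
Q=\{z\mid z_n\notin\Lambda\setminus\Lambda_0\text{ for all but finitely many }n\}
\]
is $\BSigma^0_3$. For $y,z\in X_0$, at most one of $y_0+z_0$ and $y_0-z_0$ lies in $\Lambda$. So $y\mathrel{E^\pm_M}z$ if and only if both of the following hold:
\begin{itemize}
\item $y+\varepsilon z\in P$ for some $\varepsilon\in\{\pm1\}$;
\item $y_0+\varepsilon z_0\in\Lambda$ and $y+\varepsilon z\in Q$ for some $\varepsilon\in\{\pm1\}$.
\end{itemize}
The first condition is $\BPi^0_3$ and the second is $\BSigma^0_3$, so the relation is $D(\BPi^0_3)$.

Suppose that it is classifiable by an abelian Polish group. Apply Lemma \ref{lem:signs}, with $M_0$ the group of finitely supported elements of $X$. Let $e_{n,p}\in M_0$ have a $1$ in position $(n,p)$ and zeros elsewhere. Since $e_{n,p}\to0$ in $X$ as $p\to\infty$, we can recursively choose $p_n$ and $q_n$ so that
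\[
t_{2n}=e_{n+1,p_n},\qquad t_{2n+1}=-e_{n+1,q_n}
\]
satisfy $t_j\in V(t_0,\dots,t_{j-1})$ for all $j$. The element $t_{2n}+t_{2n+1}$ lies in $\Lambda_0^\omega$ and is supported on row $n+1$. So the partial sums of even length converge in $M$.

However, $w=\sum_n(e_{n+1,p_n}+e_{n+1,q_n})$ has entries adding up to $2$ in every row but row $0$. So $w\notin M$. For every $y\in X_0$, row $0$ of $2y+w$ is $2y_0\notin\Lambda$, so $2y+w\notin M$ as well. This contradicts Lemma \ref{lem:signs}.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:sharp}]
The negative statements are Theorem \ref{thm:tsi}. A potentially $\BPi^0_2$ equivalence relation is smooth \cite{HKL90}, so it is classifiable by the trivial group. Allison \cite{AllisonTSI} proved that every potentially $\BPi^0_3$ orbit equivalence relation of a non-Archimedean tsi Polish group is Borel reducible to $E_\infty^\omega$. Theorem \ref{thm:banach} then gives the positive statement in (2).
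\end{proof}

\section{Final remarks and further questions}\label{sec:final}

Gao and Pestov \cite[Theorem 4.3]{GP} showed that $\ell_1$ involves every abelian Polish group. One might hope to extend Theorem \ref{thm:banach} by proving that every infinite-dimensional Banach space classifies whatever $\ell_1$ does. The methods above show that this is true of Hilbert space and false of $c_0$. For part (2) below, compare Hjorth's incomparability theorem for the corresponding coset relations \cite{HjorthBanach}.

\begin{proposition}
\begin{enumerate}
\item For $1\le p<\infty$, the space $\ell_p$ involves every abelian Polish group.
\item The coset relation $\R^\omega/\ell_1$ is not classifiable by $c_0$.
\end{enumerate}
\end{proposition}

\begin{proof}
(1) Let $A$ be an abelian Polish group with a compatible invariant metric bounded by $1$. For each $j$, let $(a_{j,i})_{i\in\omega}$ be dense in $\{a\mid|a|\le2^{-jp}\}$. Let $K$ be the closed subgroup of $\ell_p(\omega\times\omega)$ of vectors $u=(2^{-j}k_{j,i})$ with all $k_{j,i}\in\Z$. Since $|k|\le|k|^p$ for integers $k$,
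\[
\sum_{j,i}|k_{j,i}a_{j,i}|\le\sum_{j,i}|k_{j,i}|^p2^{-jp}=\|u\|_p^p .
\]
So $u\mapsto\sum_{j,i}k_{j,i}a_{j,i}$ is a continuous homomorphism from $K$ to $A$. It is onto, because successive approximation writes each $a\in A$ as $\sum_ja_{j,i_j}$.

(2) Suppose that $f$ is a Borel reduction to an action of $c_0$. Use Proposition \ref{prop:fast} with $G=\ell_1$, $X=\R^\omega$, and $\Gamma$ the finitely supported rational sequences. We build a fast sequence in stages.

At stage $j$, Lemma \ref{lem:generic}(1) gives $m\ge1$ such that each $\varphi(e_n/m)\in c_0/S$ has a representative $u_n$ with $\|u_n\|<2^{-j}$. Here $e_n$ is the $n$th unit vector. Let $N$ be an infinite set along which $u_n$ converges coordinatewise. We append to our sequence the $2m$ terms
\[
e_{n_1}/m,\ e_{n'_1}/m,\ \dots,\ e_{n_m}/m,\ e_{n'_m}/m.
\]
Each index is taken in $N$, larger than all indices used earlier, and large enough to keep the sequence fast. We also arrange that $s_i=\sum_{l\le i}(u_{n_l}-u_{n'_l})$ has norm less than $2^{2-j}$ for each $i\le m$. This is possible by induction on $i$. Outside a finite set of coordinates, $s_{i-1}$ is bounded by $2^{-j}$, and so $s_i$ is bounded by $3\cdot2^{-j}$. On that finite set, $u_{n_i}-u_{n'_i}$ is as small as we like once $n_i$ and $n'_i$ are large.

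Let $J$ be the set of positions of the unprimed terms and $I$ that of the primed terms. The sequence in Proposition \ref{prop:fast}(2) converges along the ends of the stages, so $x_J-x_I\in\ell_1$. But each stage contributes $2$ to the $\ell_1$ norm of $x_J-x_I$, a contradiction.
\end{proof}

Theorem \ref{thm:tsi} also shows that classifiability by abelian Polish groups is not preserved by passing to unordered pairs of invariants. The coset relation $X/M$ is induced by the abelian group $M$, while the unordered pair $\{z+M,\,-z+M\}$ is a complete invariant for $E^\pm_M$.

We have not determined which abelian Polish groups, beyond Banach spaces, classify every CBER. By \cite{Allison}, the Fr\'echet space $\R^\omega$ classifies only the hyperfinite ones. This suggests a test case.

\begin{question}
Does some nuclear Fr\'echet space classify a CBER which is not hyperfinite?
\end{question}

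Finally, the groups in Theorem \ref{thm:tsi} have derived length two. Our argument does not extend directly to nonabelian targets, since it relies on stabilizers being constant along orbits.

\begin{question}
For every $n$, do the tsi Polish groups of derived length $n+1$ classify some equivalence relation that those of derived length $n$ do not?
\end{question}

\end{document}
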